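\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\tr}{tr}

\title{Fields of definition of \'etale cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we construct a simply connected smooth projective threefold over $\FF_p$ whose $\ell$-adic cohomology ring is defined over every completion of $\QQ$, but not over $\QQ$. We show that no number field is a field of definition for the cohomology rings of all simply connected threefolds in characteristic $p$, and we characterize the fields over which all cohomology rings are defined. This strengthens a theorem of Hu and Zhang.
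\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$. For a prime $\ell\neq p$, put $\Omega=\overline{\QQ}_\ell$, and write $H^*(X)$ for the geometric \'etale cohomology ring of a variety $X$ with coefficients in $\Omega$. Given a subfield $F\subset\Omega$, an \emph{$F$-form} of $H^*(X)$ is a graded $F$-subalgebra $H_F$ with $H_F\otimes_F\Omega=H^*(X)$. All number fields and all their completions embed in $\Omega$.

Hu and Zhang \cite[Theorem~0.1]{HZ} found a simply connected smooth projective variety of dimension $9$ over $\overline{\FF}_p$ whose $\QQ_\ell$-cohomology ring has no $\QQ$-form. Our main theorem gives examples in the least possible dimension and determines all their number fields of definition.

\begin{theorem}\label{thm:main}
Let $d\geq3$. There are simply connected smooth projective varieties $X$ over $\FF_p$ and $X_n$ over $\FF_{p^n}$, $n\geq2$, all of dimension $d$, with the following properties for every $\ell\neq p$ and all embeddings of the fields below in $\Omega$.
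\begin{enumerate}
\item The ring $H^*(X)$ has forms over $\RR$ and over $\QQ_v$ for every prime $v$, including $v=p$. It has a form over a number field $F$ if and only if $[F:\QQ]$ is even.
\item The ring $H^*(X_n)$ has a form over a number field $F$ if and only if $n$ divides $[F_v:\QQ_p]$ for every place $v\mid p$ of $F$.
\end{enumerate}
\end{theorem}

By (1), the existence of a $\QQ$-form violates the Hasse principle. By (2), any number field can replace $\QQ$ in the theorem of Hu and Zhang. Working with $\Omega$ in place of $\QQ_\ell$ only strengthens the non-existence assertions. In particular, none of these varieties lifts to characteristic zero \cite[Lemma~1.1]{HZ}. The bound $d\geq3$ is sharp, since the cohomology ring of a simply connected surface is given by a quadratic form, and so has a $\QQ$-form.

It is natural to ask for exactly which fields $F$ such examples exist. Our second theorem says that they exist unless $\ell$-adic cohomology itself descends to $F$ on the powers of each variety. Recall that smooth projective rational varieties are simply connected.

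\begin{theorem}\label{thm:criterion}
For a subfield $F\subset\Omega$, the following assertions about smooth projective varieties over $\overline{\FF}_p$ are equivalent.
\begin{enumerate}
\item[(a)] The ring $H^*(X)$ has an $F$-form for every $X$.
\item[(b)] The ring $H^*(X)$ has an $F$-form for every rational $X$.
\item[(c)] For every $Y$, the graded vector space $H^*(Y)$ has an $F$-form $H_F$ such that, for all $m$, every algebraic class on $Y^m$ lies in $H_F^{\otimes m}$.
\end{enumerate}
If $F$ is algebraically closed, they are also equivalent to:
\begin{enumerate}
\item[(d)] On every $Y$, algebraic classes that are linearly independent over $F$ are linearly independent over $\Omega$.
\end{enumerate}
\end{theorem}

Assertion (d) holds if homological and numerical equivalence agree. Hence a single cohomology ring with no form over any number field would disprove that standard conjecture. For algebraic fields the criterion can be made explicit.

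\begin{theorem}\label{thm:algebraic}
Let $F\subset\Omega$ be algebraic over $\QQ$. If the assertions of Theorem~\ref{thm:criterion} hold, then
\begin{enumerate}
\item[$(*)$] $F$ has no real embedding and, for every $n$, it contains a number field all of whose local degrees at $p$ are divisible by $n$.
\end{enumerate}
Conversely, $(*)$ implies those assertions if the strong Tate conjecture holds over finite fields of characteristic $p$.
\end{theorem}

This converse is the only conditional assertion in the three theorems, and we do not prove it unconditionally. Already for $F=\overline{\QQ}$ it amounts to (d), a weak form of the injectivity conjecture in \cite{Tate94}. A proof of the Tate conjecture has been announced in \cite{Sun}; we do not use it.

\subsection*{Previous work on forms and non-liftability}\;

Non-liftable varieties go back to Serre \cite{Serre}. Obstructions involving the fundamental group were found by van Dobben de Bruyn \cite{vDdB} and by Esnault, Srinivas and Stix \cite{ESS}. The obstruction in the cohomology ring is due to Hu and Zhang. Hu and Wang \cite[Theorem~0.8]{HW} then showed that, for simply connected varieties, it is exactly the obstruction to realizing the $\ell$-adic homotopy type by a finite complex.

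The example in \cite{HZ} rests on Serre's observation that the quaternion algebra of a supersingular elliptic curve has no two-dimensional rational representation. This obstruction is local, being visible over $\RR$ and over $\QQ_p$. Theorem~\ref{thm:main}(2) uses its familiar analogue for other slopes. Theorem~\ref{thm:main}(1) has a different source, the reciprocity law for the Brauer group.

Prompted by Kontsevich, Milne \cite{MilneFp} studied the corresponding question for fibre functors. Assuming the Tate conjecture, he showed that finitely generated categories of weight zero motives over $\FF_p$ have fibre functors over all completions of $\QQ$, and he raised the question of their existence over $\QQ$. Our argument gives a negative answer; see Remark~\ref{rem:milne}.

\subsection*{Sketch of the main construction}\;

Let $A$ be an abelian variety over a finite field, with endomorphism algebra $R$, and let $M=\End(H^1(A))$. A Kummer construction places $M$ inside $H^2(S)$ for a simply connected surface $S$. The product of $M$ and the elements of $R$ then give algebraic cycles on $S^6$, which we realize as Chern classes. We cut the associated product of projective bundles down to a threefold and blow up a configuration of curves without symmetries.

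The cubic form of the resulting threefold remembers the algebra $M$, its involution and the subalgebra $R$. Consequently, the cohomology ring has an $F$-form exactly when the Brauer class of $R\otimes F$ comes from a $2$-torsion class over $F$ (Theorem~\ref{thm:brauer}). For Theorem~\ref{thm:main}(1), we choose $A$ so that such a class would be ramified at the real places of $F$ and nowhere else.

\subsection*{Sources of the method}\;

Recording extra structure in a cohomology ring by blow-ups and projective bundles is Voisin's idea \cite{Voisin04,Voisin08}. It was developed by Charles \cite{Charles} and by Schreieder \cite{Schreieder}, who also used intersection forms on $H^2$ of simply connected varieties. Our use of a rank-drop locus follows \cite{HZ}, and Proposition~\ref{prop:divisors} refines the final blow-up of that paper. The recovery of a subring from a monodromy filtration is modelled on \cite{dCM}. The proof that (d) implies (c) is close to Meir's descent theory for tensor structures \cite{Meir}.

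\subsection*{Organization}\;

After the preliminaries of \S\ref{sec:prep}, we build the surface in \S\ref{sec:surface} and the threefold in \S\ref{sec:threefold}. Theorem~\ref{thm:main} is proved in \S\ref{sec:examples}, and Theorems~\ref{thm:criterion} and \ref{thm:algebraic} in \S\ref{sec:general}.

\subsection*{Notation}\;

Varieties are geometrically connected, and simple connectivity refers to the geometric \'etale fundamental group. We fix a trivialization of $\QQ_\ell(1)$. Cycles and correspondences have coefficients in $\QQ$, and an algebraic class is the class of such a cycle. For a $\QQ$-algebra $R$ we write $R_F=R\otimes_\QQ F$.

\section{Preparatory results}\label{sec:prep}

\subsection{Forms and descent}\;

An $F$-form of a finite-dimensional $\Omega$-vector space induces $F$-forms of its tensor spaces, and hence semilinear actions of $\Gamma_F:=\Aut(\Omega/F)$ on them. A tensor or subspace is \emph{$F$-rational} if it comes from the given form. Subspaces that are $F$-rational, and quotients by them, inherit $F$-forms.

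\begin{lemma}\label{lem:descent}
Let $U$ be a finite-dimensional $\Omega$-vector space with an $F$-form.
\begin{enumerate}
\item A vector is $F$-rational if and only if it is fixed by $\Gamma_F$. A subspace is $F$-rational if and only if it is stable under $\Gamma_F$.
\item Let $u_1,\dots,u_s$ be linearly independent. If the lines $\Omega u_i$ and $\Omega\sum_iu_i$ are $F$-rational, then there is $\kappa\in\Omega^\times$ such that every $\kappa u_i$ is $F$-rational.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed field of $\Gamma_F$ is $F$, since $\Omega$ is algebraically closed of characteristic zero. The reduced echelon basis of a stable subspace is fixed. This proves (1). For (2), choose $\kappa$ so that $\kappa\sum_iu_i$ is fixed, and compare components.
\end{proof}

We use (1) constantly: an object that is uniquely characterized in terms of $F$-rational data is $F$-rational.

\subsection{Complete intersections}\label{subsec:ci}\;

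Let $W$ be a smooth projective variety over a finite field $k$, with an ample divisor $\eta$. By \cite[Theorems~1.1 and 1.2]{Poonen}, some multiple of $\eta$ has a smooth member over $k$ that avoids any given finite set of closed points. By iteration we obtain smooth complete intersections of multiples of $\eta$, defined over $k$, of any dimension $m$ with $1\leq m\leq\dim W$. By the Lefschetz theorems, they are geometrically connected, have the same geometric fundamental group as $W$ if $m\geq2$ \cite[XII, Corollaire~3.5]{SGA2}, and have the same $H^2$ if $m\geq3$.

\subsection{Abelian varieties over finite fields}\label{subsec:av}\;

Let $A\neq0$ be an abelian variety over $k=\FF_{p^n}$ with an ample class $\theta$. Set
\[
V:=H^1(A),\qquad M:=\End_\Omega(V),\qquad R:=\End_k(A)^{\mathrm{op}}\otimes\QQ\subset M.
\]
The algebra $R$ is semisimple, and its center $K$ is generated by Frobenius. Tate's theorem \cite{Tate66} says that the natural map is an isomorphism
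\begin{equation}\label{eq:tate}
R_\Omega\xrightarrow{\ \sim\ }\End_{K_\Omega}(V).
\end{equation}

The form $\omega(x,y)=\int_Axy\,\theta^{\dim A-1}$ on $V$ is symplectic. Its adjoint involution $\dagger$ on $M$ preserves $R$, where it is the Rosati involution. We identify $V\otimes V$ with $M$ by $(x\otimes y)(v)=\omega(y,v)x$. The bilinear form $\omega\otimes\omega$ then becomes $(x,y)\mapsto\tr(xy^\dagger)$.

A Weil $p^n$-number is an algebraic integer $w$ all of whose complex absolute values are $p^{n/2}$. By Honda--Tate theory \cite{Tate71}, their conjugacy classes correspond to the isogeny classes of simple abelian varieties $A_w$ over $k$. The division algebra $\End_k(A_w)\otimes\QQ$ has center $\QQ(w)$. Its invariant is $1/2$ at the real places,
\begin{equation}\label{eq:inv}
\frac{v(w)}{v(p^n)}\,[\QQ(w)_v:\QQ_p]\pmod\ZZ
\end{equation}
at the places $v\mid p$, and $0$ elsewhere.

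\section{The auxiliary surface $S$}\label{sec:surface}

We keep the notation of \S\ref{subsec:av}. In this section and the next, all varieties, bundles and correspondences are defined over $k$ and chosen independently of $\ell$. A linear or multilinear map is called \emph{algebraic} if it is induced by such a correspondence.

\subsection{Construction of $S$}\;

Choose $r\in\{2,3\}$ different from $p$. The group $G=\ZZ/r$ acts by cyclic permutation on
\[
A':=\ker(A^r\xrightarrow{\ \mathrm{sum}\ }A)\cong A^{r-1},
\]
and diagonally on $B:=A'\times A'$. A generator $\zeta$ satisfies $1+\zeta+\dots+\zeta^{r-1}=0$. Thus $1-\zeta$ divides $r$ in $\End(B)$, and the fixed scheme $B^G$ is finite \'etale.

Blow up $B^G$. If $r=2$, the fixed locus is now the exceptional divisor. If $r=3$, it consists of the projectivized eigenspaces of $\zeta$ in the exceptional divisors. Along the one with eigenvalue $\chi$, the normal eigenvalues are $\chi$ and $\chi^2/\chi=\chi$. So $\zeta$ acts on the normal bundle by a scalar, and in this case we blow up the fixed locus once more.

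In either case we obtain $\widetilde B\to B$ such that the fixed locus of $G$ is a smooth divisor mapping onto $B^G$. The quotient $\widetilde B/G$ is therefore smooth and projective.

\begin{lemma}\label{lem:sc}
The variety $\widetilde B/G$ is simply connected.
\end{lemma}

\begin{proof}
We work over $\overline k$. Pull back a connected \'etale cover of degree $m$ to $\widetilde B$. The group $G$ acts on the pullback, permutes its components transitively, and fixes every point above a fixed point of $\widetilde B$. In particular, the pullback is connected. By birational invariance of the fundamental group, it comes from a connected $G$-equivariant \'etale cover $B_1\to B$, and $G$ fixes every point above $B^G$. Hence $\#B_1^G=m\cdot\#B^G$.

By the Serre--Lang theorem \cite[\S18]{Mumford}, the choice of a point above $0$ makes $B_1\to B$ an equivariant isogeny of abelian varieties. The separable isogeny $1-\zeta$ has the same degree on both, so $\#B_1^G=\#B^G$. Thus $m=1$.
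\end{proof}

Let $\Theta$ be the restriction to $B$ of the product polarization of $A^{2r}$. The norm of a suitable ample line bundle on $\widetilde B$ is an ample class on $\widetilde B/G$ whose pullback is a positive multiple of $\Theta$ plus a divisor exceptional over $B$. Let $S\subset\widetilde B/G$ be a smooth complete intersection surface of multiples of this class, and let $h$ be the restriction of the class to $S$. The surface $S$ is simply connected. Put
\[
P:=h^\perp\subset H^2(S),
\]
and let $q$ be the intersection form on $P$, which is nondegenerate.

\subsection{Encoding the algebra $M$ in $H^2(S)$}\;

\begin{lemma}\label{lem:iota}
There are an algebraic map $\iota:M\to P$ and $c_0\in\QQ^\times$ such that $q(\iota x,\iota y)=c_0\tr(xy^\dagger)$.
\end{lemma}

\begin{proof}
Let $\pi_1,\dots,\pi_r:A'\to A$ be the projections. For $x\in V\otimes V\subset H^2(A\times A)$, set
\[
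\widehat x:=\sum_j(\pi_j\times\pi_j)^*x\in H^2(B)^G.
\]
We have $H^1(A')=V\otimes\Lambda$, where $\Lambda=\Omega^r/\Omega(1,\dots,1)$. The sum of the squares of the standard generators is a nondegenerate symmetric tensor $\tau\in\Lambda\otimes\Lambda$. The polarization of $A'$ is $\theta\otimes\tau$, and $\widehat x=x\otimes\tau$.

Choose a basis of $\Lambda$ in which $\tau$ is the identity matrix. Then $H^1(B)$ is a sum of $r-1$ copies of $V\oplus V$, the class $\Theta$ is the sum of the $2(r-1)$ copies of $\theta$, and $\widehat x$ is the sum of the $r-1$ copies of $x$. With $b=\dim B$, expansion in the exterior algebra gives
\[
\int_B\widehat x\,\Theta^{b-1}=0,\qquad
\int_B\widehat x\,\widehat y\,\Theta^{b-2}=c_1\,(\omega\otimes\omega)(x,y)\int_B\Theta^b
\]
for a constant $c_1\in\QQ^\times$.

Pull $\widehat x$ back to $H^2(\widetilde B)^G=H^2(\widetilde B/G)$, and let $\iota x$ be its restriction to $S$. The divisors exceptional over $B$ map to points, so their products with $\widehat x$ vanish. The two formulas above now give the lemma.
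\end{proof}

The projector onto $V$ is algebraic \cite{KM}. So is the projector onto $P$, because $H^1(S)=H^3(S)=0$. The form $\omega$ is algebraic, and so is its inverse, which is a rational multiple of $\mathrm{sum}^*\theta-\mathrm{pr}_1^*\theta-\mathrm{pr}_2^*\theta\in V\otimes V$. It follows that the product of $M$ is algebraic, as is the orthogonal retraction $\iota':P\to M$, which is $c_0^{-1}$ times the adjoint of $\iota$.

Choose a $\QQ$-basis $\rho_1=1,\rho_2,\dots,\rho_s$ of $R$. We obtain algebraic maps $\mu:P\otimes P\to P$ and $f_\nu:P\to P$ by setting
\[
\mu(x,y):=\iota(\iota'x\cdot\iota'y),\qquad f_\nu(x):=\iota(\rho_\nu\cdot\iota'x).
\]

\subsection{The obstruction to an $F$-form}\;

\begin{proposition}\label{prop:brauer}
For a subfield $F\subset\Omega$, the following are equivalent.
\begin{enumerate}
\item The class $[R_F]\in\Br(K_F)$ is the image of a class $\beta\in\Br(F)$ with $2\beta=0$.
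\item The space $P$ has an $F$-form for which $q$, $\mu$ and all $f_\nu$ are $F$-rational.
\item The space $P$ has an $F$-form for which the lines $\Omega q$, $\Omega\mu$ and all the maps $f_\nu$ are $F$-rational.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (2) implies (3). Assume (3). After multiplying the form of $P$ by a scalar, we may assume that $\mu$ is $F$-rational. Then $M\cong\operatorname{im}f_1$ acquires an $F$-form $\mathcal M$ as an algebra. It is a central simple $F$-algebra, and it contains $1$ and $\rho_\nu=f_\nu(1)$. The involution $\dagger$ is the unique linear map fixing $1$ for which $\tr(xy^\dagger)$ is proportional to $q|_M$, so it preserves $\mathcal M$. Hence $\beta=[\mathcal M]$ is killed by $2$. By \eqref{eq:tate}, the centralizer of $K_F$ in $\mathcal M$ is $R_F$. Since the centralizer of the \'etale subalgebra $K_F$ is Brauer equivalent to $\mathcal M\otimes_FK_F$, we obtain (1).

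Assume (1), and write $\beta=[\Delta]$. Then $R_F\otimes_F\Delta^{\mathrm{op}}\cong\End_{K_F}(V_1)$ for a faithful $K_F$-module $V_1$. The algebra $\mathcal M:=\End_{\Delta^{\mathrm{op}}}(V_1)$ is central simple of class $\beta$, and it contains $R_F$ as the centralizer of $K_F$. Write $\mathcal M\otimes_F\Omega=\End(V_2)$. Then $V_2$ contains each simple $R_\Omega$-module exactly once, and so does $V$ by \eqref{eq:tate}. We may therefore regard $\mathcal M$ as an $F$-form of $M$ containing $R$.

We next move $\mathcal M$ so that it is stable under $\dagger$. Since $2\beta=0$, Albert's theorem \cite[Theorem~3.1]{KMRT} provides an $F$-linear involution $*$ of $\mathcal M$. By Skolem--Noether, $x^\dagger=u^{-1}x^*u$ for some $u\in M^\times$ with $u^*=\varepsilon u$, $\varepsilon=\pm1$. The linear equations
\[
u_1^*=\varepsilon u_1,\qquad \rho^*u_1=u_1\rho^\dagger\quad(\rho\in R)
\]
are defined over $F$ and have the invertible solution $u$. As $F$ is infinite, they have an invertible solution $u_1\in\mathcal M$.

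The element $v=u^{-1}u_1$ commutes with $R$ and satisfies $v^\dagger=v$. The involution $x^\ddagger:=u_1^{-1}x^*u_1=v^{-1}x^\dagger v$ preserves $\mathcal M$. Choose $g\in\Omega[v]$ with $g^2=v$. Then $g$ commutes with $R$, and
\[
(gxg^{-1})^\dagger=g^{-1}x^\dagger g=gx^\ddagger g^{-1}.
\]
Thus $g\mathcal Mg^{-1}$ contains $R$ and is stable under $\dagger$. The sum of $\iota(g\mathcal Mg^{-1})$ and the $F$-span of an orthonormal basis of $\iota(M)^\perp\subset P$ is a form as in (2).
\end{proof}

\section{The simply connected threefold $X_A$}\label{sec:threefold}

In this section we transfer Proposition~\ref{prop:brauer} to a cohomology ring.

\begin{theorem}\label{thm:brauer}
Let $A\neq0$ be an abelian variety over a finite field $k$, with $R$ and $K$ as in \S\ref{subsec:av}. There is a simply connected smooth projective threefold $X_A$ over $k$ with the following property. For every $\ell\neq p$, every subfield $F\subset\Omega$ and every $d\geq3$, the ring $H^*(X_A\times\PP^{d-3})$ has an $F$-form if and only if $[R_F]$ lies in the image of $\Br(F)[2]\to\Br(K_F)$.
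\end{theorem}

\subsection{A threefold with prescribed cubic form}\;

Let $Y=S^6$, and let $h_1,\dots,h_6$ be the pullbacks of $h$. Then
\[
H^2(Y)=\bigoplus_i\Omega h_i\oplus T,\qquad T:=P^{\oplus6}.
\]
For $t=(t_1,\dots,t_6)\in T$, put $Q_0(t):=q(\mu(t_1,t_2),t_3)$. Let $Q_1,\dots,Q_m$ be a list of the quadratic forms
\[
q(t_i,t_j)\quad(i<j),\qquad q(t_1,f_\nu t_2)\quad(1\leq\nu\leq s).
\]
Each $Q_a$ is given by an algebraic class in $P^{\otimes3}$ or $P^{\otimes2}$ on three or two of the factors of $Y$. Multiply this class by the zero-cycle $h^2/\deg(h^2)$ on each remaining factor. We obtain an algebraic class $z_a$ of codimension $d_a$, where $d_0=9$ and $d_a=10$ for $a\geq1$. These classes satisfy
\begin{equation}\label{eq:z}
z_ah_i=0,\qquad z_az_b=0,\qquad \int_Yz_a\exp\Bigl(\sum_ix_ih_i+t\Bigr)=Q_a(t).
\end{equation}

The Chern character identifies $K_0(Y)\otimes\QQ$ with the rational Chow ring \cite[Example~15.2.16]{Fulton}. So a nonzero multiple of $z_a$ equals $\operatorname{ch}\mathcal F_1-\operatorname{ch}\mathcal F_2$ for vector bundles $\mathcal F_1,\mathcal F_2$. Let $\OO(1)$ have class $\sum h_i$. Choose a surjection $\OO(-j)^{\oplus(r_a+1)}\to\mathcal F_2$ with $r_a\geq1$, let $\mathcal K$ be its kernel, and put $\mathcal E_a:=(\mathcal F_1\oplus\mathcal K)(j)$. By \eqref{eq:z}, the class $\operatorname{ch}\mathcal E_a$ is $r_a+1$ plus a nonzero rational multiple of $z_a$. Hence the total Segre class of $\mathcal E_a$ is $1$ plus a nonzero rational multiple of $z_a$.

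Set
\[
W:=\PP(\mathcal E_0)\times_Y\dots\times_Y\PP(\mathcal E_m),
\]
with relative hyperplane classes $\xi_a$. Choose an ample class $\eta=j\sum h_i+\sum\xi_a$ with $j\gg0$, and let $X_0\subset W$ be a smooth complete intersection threefold of multiples of $\eta$. It is simply connected, and
\[
H^2(X_0)=H^2(W)=N\oplus T,
\]
where $N$ has as a basis the classes $h_i$ and $\xi_a$. Write $N_\QQ$ for their $\QQ$-span and $c$ for the trilinear intersection form of $X_0$.

\begin{lemma}[The cubic form]\label{lem:cubic}
The form $c$ has the following properties.
\begin{enumerate}
\item $c(N,N,T)=0$.
\item On $T$, the cubic $c(t,t,t)$ is a nonzero rational multiple of $Q_0(t)$.
\item The quadratic forms $t\mapsto c(n,t,t)$ on $T$, for $n\in N_\QQ$, are exactly the $\QQ$-linear combinations of the forms $q(t_i,t_j)$, $i\leq j$, and $q(t_1,f_\nu t_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pushforward of $\exp(y\xi_a)$ from $\PP(\mathcal E_a)$ to $Y$ is $\frac{y^{r_a}}{r_a!}(1+\varepsilon_ay^{d_a}z_a)$ for some $\varepsilon_a\in\QQ^\times$. For $u=\sum x_ih_i+\sum y_a\xi_a+t$, equation \eqref{eq:z} therefore gives
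\[
\int_W\exp(u)=\prod_{a=0}^m\frac{y_a^{r_a}}{r_a!}\cdot
\left(\prod_{i=1}^6\frac{\deg(h^2)\,x_i^2+q(t_i,t_i)}{2}+\sum_{a=0}^m\varepsilon_ay_a^{d_a}Q_a(t)\right).
\]
Up to a positive rational factor, $c$ is the third derivative of this polynomial at $\eta$. The polynomial has no term of degree one in $t$, and its term of degree three in $t$ is a monomial in $y$ times $Q_0$. This proves (1) and (2).

The term of degree two in $t$ is $\sum_i\varphi_i\,q(t_i,t_i)+\sum_{a\geq1}\psi_aQ_a(t)$. Here $\varphi_i$ and $\psi_a$ are nonzero rational multiples of
\[
\prod_by_b^{r_b}\cdot\prod_{j\neq i}x_j^2\qquad\text{and}\qquad\prod_by_b^{r_b}\cdot y_a^{10},
\]
respectively. The exponent vectors of these monomials are linearly independent, as one sees by looking first at the $x_j$, then at $y_0$, and then at the other $y_a$. All the coordinates $x_i,y_a$ of $\eta$ are nonzero integers. So the differentials of the $\varphi_i$ and $\psi_a$ at $\eta$ are linearly independent $\QQ$-valued functionals on $N_\QQ$. This proves (3).
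\end{proof}

\subsection{The final blow-up}\;

Put $J=\dim N+3$. We choose ample classes $D_1,\dots,D_J\in N_\QQ$ such that
\begin{enumerate}
\item[(i)] any $\dim N$ of them form a basis of $N$;
\item[(ii)] every linear automorphism of $N$ permuting the lines $\Omega D_j$ is a scalar.
\end{enumerate}
Ample rational classes are Zariski dense in $N$, so it suffices to see that these conditions hold generically. This is clear for (i), which also settles (ii) for the trivial permutation. Given a permutation $\pi$ with $\pi(j)\neq j$, let $I$ be the complement of $\{j,\pi^{-1}(j)\}$. There is a unique projective transformation sending $[D_i]$ to $[D_{\pi(i)}]$ for all $i\in I$, and it does not depend on $D_j$. For general $D_j$ it does not send $[D_j]$ to $[D_{\pi(j)}]$.

Next choose pairwise disjoint smooth curves $C_j\subset X_0$, where $C_j$ is a complete intersection of multiples of $D_j$ and $\eta$. By \S\ref{subsec:ci}, this can be done inductively: take a surface containing none of the earlier curves, and then a curve in it avoiding them. Define
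\[
X_A:=\Bl_{C_1\sqcup\dots\sqcup C_J}(X_0).
\]
This is a simply connected smooth projective threefold over $k$.

Let $e_j$ be the exceptional classes, and let $E$ be their span. Then
\[
U:=H^2(X_A)=N\oplus T\oplus E.
\]
We keep the letter $c$ for the intersection form on $U$. Let $\lambda_j\in U^\vee$ be the degree on $C_j$ on $N\oplus T$, and zero on $E$. For $x,y\in N\oplus T$ and $i\neq j$, we have
\begin{equation}\label{eq:blowup}
c(e_j,x,y)=0,\qquad c(e_j,e_j,x)=-\lambda_j(x),\qquad c(e_j,e_j,e_j)=-n_j,\qquad e_ie_j=0,
\end{equation}
where $n_j$ is the degree of the normal bundle of $C_j$.

On $N\oplus T$, the functional $\lambda_j$ is a positive rational multiple of $c(\eta,D_j,-)$, so it vanishes on $T$. By hard Lefschetz and Lemma~\ref{lem:cubic}(1), the form $c(\eta,-,-)$ is nondegenerate on $N$. Hence the elements $\lambda_j\in N^\vee$ also satisfy (i) and (ii).

\subsection{Recovering the tensors from the cubic form}\;

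For $u\in U$, write $c_u$ for the symmetric bilinear form $c(u,-,-)$ on $U$.

\begin{lemma}[Classes of small rank]\label{lem:rank}
The form $c_u$ has rank at most $2$ if and only if $u\in\bigcup_j\Omega e_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:blowup}, the form $c_{e_j}$ has rank $2$. For the converse we use the following fact three times: if a symmetric form on $U$ has rank at most $2$, then the image in $U^\vee$ of a totally isotropic subspace has dimension at most $1$.

Suppose that $c_u$ has rank at most $2$, and write $u=x+\sum a_je_j$ with $x\in N\oplus T$. On $E$ the form $c_u$ is diagonal with entries $-(\lambda_j(x)+n_ja_j)$, so at most two of these entries are nonzero. The $e_j$ with zero entry span a totally isotropic subspace. The restriction of $c_u(e_j,-)$ to $N$ is $-a_j\lambda_j$, and the $\lambda_j$ are pairwise independent. So at most one index with zero entry has $a_j\neq0$. It follows that $\lambda_j(x)=0$ for all but at most three indices. By (i), $x\in T$.

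Now $N$ is totally isotropic for $c_u$. Suppose that some component $x_i\in P$ of $x$ is nonzero. By Lemma~\ref{lem:cubic}(3), the restrictions of $c_u(n,-)$ to $T$, for $n\in N$, include the five independent functionals
\[
t\longmapsto q(x_i,t_j)+q(t_i,x_j),\qquad j\neq i.
\]
This is impossible, so $x=0$.

Finally, $N$ is totally isotropic, and its image in $E^\vee$ is given by $n\mapsto(-a_j\lambda_j(n))_j$. Hence at most one $a_j$ is nonzero.
\end{proof}

\begin{lemma}[The intrinsic decomposition]\label{lem:intrinsic}
The following descriptions hold.
\begin{enumerate}
\item $T=\{u\in U: c(e_j,u,-)=0\text{ for all }j\}$.
\item The line $\Omega\lambda_j$ consists of the functionals $c(e_j,u,-)$, $u\in U$, that vanish on $e_j$.
\item The space $N\oplus E$ is the only complement $U'$ of $T$ with $c(U',U',T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq:blowup}, since the $\lambda_j$ span $N^\vee$. The space $N\oplus E$ has the property in (3), by \eqref{eq:blowup} and Lemma~\ref{lem:cubic}(1). Any complement with this property is the graph of a map $\phi:N\oplus E\to T$ satisfying
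\begin{equation}\label{eq:graph}
c(u,\phi u',t)+c(u',\phi u,t)+c(\phi u,\phi u',t)=0
\end{equation}
for all $u,u'\in N\oplus E$ and $t\in T$. By Lemma~\ref{lem:cubic}(3), there is $n\in N$ with
\[
c(n,t,t)=q(t_1,t_4)+q(t_2,t_5)+q(t_3,t_6).
\]
This form is nondegenerate on $T$.

Take $u=u'=n$ in \eqref{eq:graph}, and recall that $c|_T$ involves only the first three components. Letting $t$ run through the last three summands shows that the first three components of $\phi n$ vanish. The last term of \eqref{eq:graph} is then zero for all $t$, so $\phi n=0$. Now take $u'=n$ and $u$ arbitrary. We get $c(n,\phi u,t)=0$ for all $t$, whence $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
Suppose first that the condition on $[R_F]$ holds, and take a form of $P$ as in Proposition~\ref{prop:brauer}(2). Together with $N_\QQ$ and the $e_j$, it gives an $F$-form of $U$. By Lemma~\ref{lem:cubic} and \eqref{eq:blowup}, the form $c$ is $F$-rational. Give $H^4(X_A)$ the dual form, $H^3(X_A)$ the span of a symplectic basis, and $H^0$ and $H^6$ their standard forms. Since $H^1(X_A)=H^5(X_A)=0$, this is an $F$-form of the ring $H^*(X_A)$. It induces one of $H^*(X_A\times\PP^{d-3})$.

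Conversely, suppose that $H^*(X_A\times\PP^{d-3})$ has an $F$-form. We claim that $U$ has an $F$-form for which the line $\Omega c$ is $F$-rational. This is clear if $d=3$. If $d>3$, let $\xi$ be the hyperplane class of $\PP^{d-3}$. The $d$-th power of $u+a\xi$ is a fixed nonzero multiple of $c(u,u,u)a^{d-3}$. The cubic $c(u,u,u)$ is irreducible: if it had a linear factor $\lambda$, then $c_u$ would have rank at most $2$ for all $u\in\ker\lambda$, contrary to Lemma~\ref{lem:rank}. By unique factorization, this cubic spans an $F$-rational line of polynomials on $U\oplus\Omega\xi$. Its radical is $\Omega\xi$, again by Lemma~\ref{lem:rank}. Passing to the quotient proves the claim.

By Lemmas~\ref{lem:rank} and \ref{lem:intrinsic}, the group $\Gamma_F$ permutes the lines $\Omega e_j$ and the lines $\Omega\lambda_j$, and the subspaces $E$, $T$ and $N\oplus E$ are $F$-rational. In particular, $N=U/(T\oplus E)$ inherits an $F$-form. Each $\sigma\in\Gamma_F$ now acts semilinearly on $N^\vee$ in two ways, through this form and through $N_\QQ$. Both actions permute the lines $\Omega\lambda_j$, so by (ii) they differ by a scalar. Thus every line spanned by an element of $N_\QQ$ is $F$-rational. By Lemma~\ref{lem:descent}(2), there is $\kappa\in\Omega^\times$ such that all elements of $\kappa N_\QQ$ are $F$-rational in the quotient.

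For $n\in N_\QQ$, lift $\kappa n$ to an $F$-rational element of $N\oplus E$. Since $c(E,T,T)=0$ and a multiple of $c$ is $F$-rational, there is a single $\kappa'\in\Omega^\times$ such that $\kappa'c(n,-,-)|_T$ is $F$-rational for all $n\in N_\QQ$. By Lemma~\ref{lem:cubic}, the quadratic forms $\kappa'q(t_i,t_j)$ and $\kappa'q(t_1,f_\nu t_2)$, and the line $\Omega Q_0$, are $F$-rational.

Use the nondegenerate form $\kappa'\sum_iq(t_i,t_i)$ to convert quadratic forms into endomorphisms of $T=P\otimes\Omega^6$. We find that all symmetric matrices in $M_6(\QQ)$ act by $F$-rational endomorphisms. These matrices generate $M_6(\QQ)$, so the form of $T$ is a sum of six copies of one form of $P$. That form satisfies Proposition~\ref{prop:brauer}(3).
\end{proof}

\section{The choice of the abelian variety}\label{sec:examples}

\subsection{The example over the prime field}\;

\begin{lemma}\label{lem:weil}
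There is a finite set $\Sigma$ of Weil $p$-numbers, containing $\sqrt p$, such that for every prime $v$, some field $\QQ(w)$ with $w\in\Sigma$ has a place of odd local degree above $v$.
\end{lemma}

\begin{proof}
Suppose that $L$ is a CM field and that $\alpha\in\OO_L$ satisfies $\alpha\overline\alpha=p^b$ with $b$ odd. The $b$-th roots of $\alpha$ are Weil $p$-numbers. If $L$ embeds in $\QQ_v$, then $x^b-\alpha$ has an irreducible factor of odd degree over $\QQ_v$. So these finitely many roots take care of all primes that split completely in $L$. We apply this to two fields.

First let $L=\QQ(\sqrt{-r})$, where $r$ is a prime with $r\equiv-1\pmod{8p}$. Both $2$ and $p$ split in $L$, and the class number $b$ is odd by genus theory. Take for $\alpha$ a generator of $\mathfrak p^b$, where $\mathfrak p\mid p$. This covers $v=2$ and $v=p$.

Next choose $m\geq2$ with $2^m\nmid p+1$, and let $L$ be the field of $2^m$-th roots of unity. If $p=2$, take $\alpha=1+\sqrt{-1}$. If $p$ is odd, then $-1$ is not a power of $p$ modulo $2^m$. So complex conjugation fixes no prime above $p$, and $p\OO_L=\mathfrak a\overline{\mathfrak a}$ for an ideal $\mathfrak a$. The class number $b$ of $L$ is odd by Weber's theorem \cite[Theorem~10.4]{Washington}. The narrow class number of the maximal real subfield $L^+$ is odd as well. Indeed, $L/L^+$ ramifies at $2$, so a quadratic extension of $L^+$ unramified at all finite places would give an unramified quadratic extension of $L$. Hence every totally positive unit of $L^+$ is a square. Write $\mathfrak a^b=(\alpha_0)$. Then $\alpha_0\overline\alpha_0=p^b\varepsilon^2$ for a unit $\varepsilon$ of $L^+$, and we take $\alpha=\alpha_0/\varepsilon$. This covers all $v\equiv1\pmod{2^m}$.

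For any remaining prime $v$, there is a $2^m$-th root of unity $\zeta$ with $\zeta^{v-1}=\bigl(\frac pv\bigr)$. The Weil $p$-number $\zeta\sqrt p$ is fixed by the Frobenius at $v$, so it lies in $\QQ_v$. It remains to add all the numbers $\zeta\sqrt p$ to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $A$ be the product of the abelian varieties $A_w$ over $\FF_p$, with one factor for each conjugacy class meeting $\Sigma$. Put $X=X_A\times\PP^{d-3}$. Here $K=\prod\QQ(w)$. Since $n=1$, the numbers \eqref{eq:inv} are integers. So $R$ is ramified exactly at the real places of $K$, which are the two real places of the factor $\QQ(\sqrt p)$.

The condition of Theorem~\ref{thm:brauer} holds for $F=\QQ_v$ with $\beta=0$, and for $F=\RR$ with $\beta$ the class of the Hamilton quaternions.

Let $F$ be a number field, and suppose that $\beta\in\Br(F)[2]$ maps to $[R_F]$. Every real place of $F$ extends to a real place of $K_F$, so $\beta$ is ramified there. By Lemma~\ref{lem:weil}, every finite place of $F$ has an extension to $K_F$ of odd local degree, so $\beta$ is unramified there. Conversely, a class ramified exactly at the real places of $F$ maps to $[R_F]$, because the local invariants agree. By the Albert--Brauer--Hasse--Noether theorem, such a class exists if and only if the number of real places of $F$ is even. That number has the parity of $[F:\QQ]$.
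\end{proof}

\begin{remark}\label{rem:milne}
Take $A$ as in this proof, and work under the standing hypothesis of \cite{MilneFp}, the Tate conjecture. Consider a Tannakian category of weight zero motives over $\FF_p$ containing $h^1(A)\otimes h^1(A)^\vee$. A $\QQ$-valued fibre functor on it would give a $\QQ$-form of $M$ that contains $R$ and is stable under $\dagger$. We have just seen that its Brauer class cannot exist. By \cite[Theorem~5.2]{MilneFp}, the answer to \cite[Question~6.5]{MilneFp} is therefore negative for every $p$.
\end{remark}

\subsection{The examples with prescribed local degrees}\;

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\pi$ be a root of $x^2-x+p$. The prime $p=\pi\overline\pi$ splits in the imaginary quadratic field $K_0=\QQ(\pi)$. Over $\FF_{p^n}$, set
\[
A:=A_{\pi^n}\times A_{\pi^{n-1}\overline\pi},\qquad X_n:=X_A\times\PP^{d-3}.
\]
By \eqref{eq:inv}, we have $R=K_0\times D$ for a division algebra $D$.

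If $n\geq3$, then $D$ has center $K_0$, and we put $\delta=[D]\in\Br(K_0)$. The condition of Theorem~\ref{thm:brauer} asks for a class $\beta$ whose image in $\Br(K_0\otimes F)$ is both zero and the image of $\delta$. If $n=2$, then $D$ is the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$, and we put $\delta=[D\otimes K_0]$. The condition then asks that $\beta=[D_F]$ vanish over $K_0\otimes F$.

In both cases, the condition says that $\delta$ vanishes over $K_0\otimes F$. The class $\delta$ has invariants $\pm1/n$ at the two places above $p$, both of which have completion $\QQ_p$, and invariant zero elsewhere. So it vanishes over $K_0\otimes F$ exactly when $n$ divides all local degrees of $F$ at $p$.
\end{proof}

\section{General coefficient fields}\label{sec:general}

In this section, varieties are smooth and projective over $\overline{\FF}_p$.

\subsection{Recovering divisor classes}\;

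\begin{proposition}\label{prop:divisors}
Let $Z$ have Picard number $s\geq2$. There is a rational variety $X$ such that, if $H^*(X)$ has an $F$-form, then the ring $H^*(Z)$ has an $F$-form containing all divisor classes.
\end{proposition}

\begin{proof}
Choose very ample classes $D_1,\dots,D_s$ forming a basis of $\operatorname{NS}(Z)\otimes\QQ$. They are linearly independent in $H^2(Z)$, by the Kummer sequence. Put $D_0=D_1+\dots+D_s$ and $\delta=\dim Z$. For $n\gg0$, these classes give an embedding
\[
Z\hookrightarrow\Pi:=\prod_{i=0}^s\PP^{n+i}
\]
of codimension $b>2n$, under which the $i$-th hyperplane class $x_i$ restricts to $D_i$. Let $X=\Bl_Z(\Pi)$, with exceptional class $e$. In degrees less than $2b$, the blow-up formula and the self-intersection formula give
\[
H^*(X)=H^*(\Pi)\oplus\bigoplus_{a\geq1}H^*(Z)\,e^a.
\]
Here $H^*(\Pi)$ acts on the other summands by restriction, and $\alpha e^a\cdot\alpha'e^{a'}=\alpha\alpha'e^{a+a'}$; compare \cite[Lemma~3.1]{HZ}.

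Suppose that $H^*(X)$ has an $F$-form. If $u\in H^2(X)$ satisfies $u^{2n}=0$, then the coefficient of $e^{2n}$ shows that $u\in H^2(\Pi)$. It follows that $\{u:u^{2n}=0\}=\bigcup_i\Omega x_i$. The $x_i$ have distinct orders of nilpotence, so each line $\Omega x_i$ is $F$-rational. Hence, for $j\leq4\delta+4$, so is
\[
I^j:=\ker\bigl(x_0^{\delta+1}:H^j(X)\to H^{j+2\delta+2}(X)\bigr)=\bigoplus_{a\geq1}H^{j-2a}(Z)\,e^a.
\]
Let $\widetilde e$ be an $F$-rational generator of $I^2=\Omega e$. The isomorphisms
\[
H^j(Z)\xrightarrow{\ \sim\ }I^{j+2}/\widetilde eI^j,\qquad\alpha\longmapsto\alpha\widetilde e,
\]
give $H^*(Z)$ an $F$-form as a graded vector space. The product of the classes of $x$ and $y$ is the class of the unique $z\in I^*$ with $z\widetilde e=xy$. So this is a form of the ring.

The class $D_i$ corresponds to $x_i\widetilde e$, so the lines $\Omega D_0,\dots,\Omega D_s$ are $F$-rational. By Lemma~\ref{lem:descent}(2), all $\kappa D_i$ are $F$-rational for one $\kappa\in\Omega^\times$. To finish, fix a square root of $\kappa$ and multiply the degree $j$ part of the form by $\kappa^{-j/2}$.
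\end{proof}

\subsection{Recovering all algebraic classes}\;

\begin{lemma}\label{lem:finite}
Suppose that each finite set of algebraic classes on powers of $Y$ is $F$-rational for some $F$-form of the graded vector space $H^*(Y)$. Then one form works for all algebraic classes at once.
\end{lemma}

\begin{proof}
The group $\mathbf G=\prod_j\GL(H^j(Y))$ is noetherian for the Zariski topology. So there is a finite set $\mathcal S$ of algebraic classes whose pointwise stabilizer in $\mathbf G$ fixes all algebraic classes. Choose a form for which $\mathcal S$ is $F$-rational. Given an algebraic class $z$, choose a second form for which $\mathcal S\cup\{z\}$ is $F$-rational. The two actions of an element of $\Gamma_F$ differ by an element of $\mathbf G$ that fixes $\mathcal S$, and hence fixes $z$. So $z$ is $F$-rational for the first form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
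The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are immediate. For (c)$\Rightarrow$(a), note that the Poincar\'e pairing is inverse to the class of the diagonal in $Y^2$. The cup product is obtained by contracting this pairing with the class of the small diagonal in $Y^3$.

\smallskip
(b)$\Rightarrow$(c). We may assume that $\dim Y>0$. By Lemma~\ref{lem:finite}, it suffices to treat a finite set of algebraic classes. Pull them back to one power $Y^m$ with $m\geq3$, and add the partial diagonals $\Delta_{ij}$. All these classes are polynomials over $\QQ$ in the Chern classes of finitely many vector bundles $\mathcal E_a$. Let $Z$ be the fibre product of the $\PP(\mathcal E_a)$ over $Y^m$. By (b) and Proposition~\ref{prop:divisors}, the ring $H^*(Z)$ has an $F$-form containing all divisor classes.

Let $H_i\subset H^*(Z)$ be the pullback of $H^*(Y)$ from the $i$-th factor, and let $h_i\in H_i$ be the pullback of an ample class. As a graded $H_i$-module, $H^*(Z)=H_i\otimes C$, where $C$ is nonnegatively graded and $C^0=\Omega\cdot1$. The nilpotent operator $h_i$ has a unique finite increasing filtration $\mathcal W$ with $h_i\mathcal W_j\subset\mathcal W_{j-2}$ and $h_i^j:\operatorname{gr}_j\xrightarrow{\sim}\operatorname{gr}_{-j}$ \cite[1.6.1]{Deligne}. By uniqueness, it is $F$-rational. By hard Lefschetz \cite[4.1.1]{Deligne},
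\[
\mathcal W_{\dim Y-j}=H_i^{\geq j}\otimes C.
\]
Hence $H_i^j=\mathcal W_{\dim Y-j}\cap H^j(Z)$ is $F$-rational.

We obtain $m$ forms $H_{i,F}$ of $H^*(Y)$, and the subring $H^*(Y^m)$ is $F$-rational with form $\bigotimes_iH_{i,F}$. Up to sign, the Chern classes of $\mathcal E_a$ are the coefficients of the unique monic equation of degree $\operatorname{rk}\mathcal E_a$ satisfied over this subring by the relative hyperplane class. They are therefore $F$-rational, and so are our given classes. Rationality of $\Delta_{ij}$ says that $H_{j,F}$ is the Poincar\'e dual of $H_{i,F}$ whenever $i\neq j$. As $m\geq3$, all the forms $H_{i,F}$ coincide. This proves (c).

\smallskip
(d)$\Rightarrow$(c), for $F$ algebraically closed. Fix an arbitrary $F$-form of the graded vector space $H=H^*(Y)$, and let $\mathbf G$ be as in Lemma~\ref{lem:finite}. Regard a finite set of algebraic classes as a point $z$ of a direct sum $\mathbf W$ of tensor powers of $H$. We show that the closure of $\mathbf Gz$ is defined over $F$.

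Call a $\mathbf G$-equivariant polynomial map $\mathbf W\to H^{\otimes a}\otimes(H^\vee)^{\otimes b}$ a covariant. The ideal of $\mathbf Gz$ is spanned by the coordinates of the covariants vanishing at $z$. Indeed, this ideal is a sum of irreducible representations $I$. Each evaluation map $\mathbf W\to I^\vee$ is equivariant and vanishes at $z$, and $I^\vee$ embeds in some $H^{\otimes a}\otimes(H^\vee)^{\otimes b}$.

By the first fundamental theorem of invariant theory for general linear groups, the covariants are spanned by maps $\phi$ built from tensor products, permutations, contractions, the identity tensor and the projectors onto the $H^j$. These maps are defined over $F$. The K\"unneth projectors are algebraic \cite{KM}. So, after identifying $H^\vee$ with $H$ by Poincar\'e duality, each $\phi(z)$ is an algebraic class on $Y^{a+b}$. By (d), all linear relations among the $\phi(z)$ are generated by relations over $F$. Thus the ideal of $\mathbf Gz$ is defined over $F$.

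The orbit is open in its closure and $F$ is algebraically closed, so the orbit contains an $F$-rational point $gz$. Translating our form by $g^{-1}$ makes $z$ rational over $F$. Lemma~\ref{lem:finite} now gives (c).
\end{proof}

\subsection{Algebraic coefficient fields}\;

By the strong Tate conjecture we mean that, for smooth projective varieties over finite fields, the order of the pole of the zeta function at $s=j$ is the rank of the group of codimension $j$ cycles modulo numerical equivalence. Under this hypothesis, numerical motives over $\overline{\FF}_p$ form a Tannakian category over $\QQ$ whose band is a pro-torus, and $v$-adic cohomology is a fibre functor for every prime $v\neq p$ \cite[\S\S1--3]{Milne94}.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Assume the assertions of Theorem~\ref{thm:criterion}. The structure constants of an $F$-form of $H^*(X_n)$ generate a number field in $F$. By Theorem~\ref{thm:main}(2), its local degrees at $p$ are divisible by $n$. Assertion (c) for a supersingular elliptic curve gives a two-dimensional representation over $F$ of its endomorphism algebra. This is a definite quaternion algebra, so $F$ has no real embedding. Thus $(*)$ holds.

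Conversely, assume $(*)$ and the strong Tate conjecture. The Tannakian category generated by the motive of a variety $X$ is banded by a torus $\mathbf T$. It has a class $\gamma\in H^2(\QQ,\mathbf T)$, which vanishes over a field exactly when a fibre functor over that field exists. In particular, $\gamma$ is locally trivial away from $p$ and $\infty$. Any two fibre functors over $\Omega$ are isomorphic, so it suffices to show that $\gamma$ vanishes over a number field in $F$.

Let $m$ be the order of $\gamma$, let $\Xi$ be the character group of $\mathbf T$, and let $L/\QQ$ be a finite Galois splitting field. We use the duality theorems for tori \cite[Chapter~I, \S\S2, 4]{ADT}. For a $p$-adic field $E$,
\[
H^2(E,\mathbf T)=\Hom(H^0(E,\Xi),\QQ/\ZZ).
\]
For a number field $E$, the everywhere locally trivial classes in $H^2(E,\mathbf T)$ form a quotient of $\Hom(H^1(E,\Xi),\QQ/\ZZ)$. In both cases, restriction is dual to corestriction. If $E'/E$ is finite and $E'\cap LE=E$, then for $j=0,1$ both $H^j(E,\Xi)$ and $H^j(E',\Xi)$ equal $H^j(\Gal(LE/E),\Xi)$, and corestriction is multiplication by $[E':E]$.

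Since $F$ has no real embedding, by compactness some number field in $F$ has none. So by $(*)$ there is a totally imaginary number field $F_0\subset F$ that contains $F\cap L$ and whose local degrees at $p$ are divisible by $m[L:\QQ]$. For a $p$-adic completion $E'$ of $F_0$, put $E=E'\cap L\QQ_p$. Then $m$ divides $[E':E]$, so $\gamma$ vanishes over $E'$. Hence $\gamma$ is everywhere locally trivial over $F_0$.

By $(*)$ again, there is a number field $F_1$ with $F_0\subset F_1\subset F$ such that $[L:\QQ]$ divides $[F_1:F_0]$. Since $F_1\cap L=F_0\cap L$, we have $F_1\cap LF_0=F_0$. The group $H^1(F_0,\Xi)$ is killed by $[L:\QQ]$, so $\gamma$ vanishes over $F_1$.
\end{proof}

\end{document}
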